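\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\1{\mathbf 1}
\def\CC{\mathcal C}
\def\KK{\mathcal K}
\def\es{\mathfrak e}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Metropolis dynamics of the REM at all temperatures]{Metropolis dynamics of the REM: sharp two-time correlations at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spin glasses, aging, Metropolis dynamics, percolation on the hypercube}

\begin{abstract}
We determine the two-time correlation function of the Metropolis dynamics of the Random Energy Model, almost surely and up to a factor $1+o(1)$. The result holds at every temperature and on every exponential time-scale whose rate is below that of the ground state weight. This removes the low temperature hypothesis from Gayrard's aging theorem. On the critical line the arcsine law is replaced by $\frac{\pi^2}{6}\beta^{-1}n^{-3/2}\sqrt{2\log n}\,\log(1+t/s)$, and beyond it by a power law with an explicit, exponentially small prefactor. We also compute the limiting correlation function on the time-scales $\exp(\kappa\beta\sqrt{n/(2\log n)})$ where activation begins, and show that it is not an arcsine law.
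\end{abstract}
\maketitle

\section{Introduction}

A disordered system is said to age when the time it needs to forget its present state grows with the time elapsed since it was prepared. Bouchaud's trap model \cite{BD} makes this quantitative: the probability of finding the system in the same state at two large times should be given by an arcsine law. The Random Energy Model (REM) is the standard place to test this prediction on a microscopic dynamics.

For the Random Hopping dynamics, a time change of the simple random walk, the arcsine law was established in \cite{BBG}, \cite{BC}, \cite{G10}. On sub-exponential time-scales it degenerates into extremal aging \cite{BGu}, \cite{Gun}. Gayrard and Hartung \cite{GH} went on to study the whole phase diagram on exponential time-scales. On the critical line that bounds the aging phase they found correlations of order $n^{-1/2}$, proportional to $\log(1+t/s)$.

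Less is known about Metropolis dynamics, whose paths depend on the landscape. After work on a truncated model \cite{G16}, and the clock process convergence theorem of \v{C}ern\'y and Wassmer \cite{CW}, Gayrard \cite{G19} proved the arcsine law in the interior of the aging phase. Simulations and heuristics \cite{BBC}, \cite{DCB} point to two features of this dynamics that leave no trace in her limit: a threshold energy close to $-\sqrt{2n\log n}$, and repeated returns to the same valley. Here we obtain the correlation function on the critical line and beyond it, where these features do affect the answer.

\subsection{Main results}
Let $\mathcal V_n=\{-1,1\}^n$, and write $x\sim y$ for neighbors. Let $(\mathcal H_n(x),x\in\mathcal V_n)$ be independent centered Gaussian variables of variance $n$, defined for all $n$ on one probability space $(\Omega,\mathcal F,\P)$. Fix $\beta>0$ and set $\tau(x)=e^{-\beta\mathcal H_n(x)}$. The Metropolis dynamics $X$ jumps from $x$ to $y\sim x$ at rate $n^{-1}\min(1,\tau(y)/\tau(x))$. Its law in a fixed environment, with initial distribution $\nu$, is $P_\nu$, and $\mu$ is the uniform distribution. For a deterministic time-scale $c_n$ put
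\[
\CC_n(t,s)=P_\mu\bigl(X(c_nt)=X(c_n(t+s))\bigr),\qquad t,s>0 .
\]
The time-scales of \cite{G19} are indexed by $0<\varepsilon<1$:
\begin{equation}\label{scale}
2^{\varepsilon n}\,\P(\tau(x)\ge c_n)=1,\qquad \beta_c(\varepsilon)=\sqrt{2\varepsilon\log2},\qquad \alpha=\beta_c(\varepsilon)/\beta .
\end{equation}
They satisfy $\log c_n=n\beta\beta_c(\varepsilon)+O(\log n)$. Theorem 1.1 of \cite{G19} states that if $\beta>\beta_c(\varepsilon)$ then, $\P$-almost surely,
\begin{equation}\label{asl}
\lim_{n\to\infty}\CC_n(t,s)=\frac{\sin\pi\alpha}{\pi}\int_0^{t/(t+s)}u^{\alpha-1}(1-u)^{-\alpha}\,du .
\end{equation}

Our first theorem covers all other temperatures. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and set
\[
b=\beta\sqrt n,\qquad \bar\tau(x)=\frac1n\sum_{y\sim x}\tau(y),\qquad
\KK_n=\frac1b\,\E\,\varphi\Bigl(\frac{\log(c_n\bar\tau(x))}{b}-b\Bigr).
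\]
Between sequences, $\sim$ means that the ratio tends to one.

\begin{theorem}\label{T1}
Let $0<\varepsilon<1$, let $c_n$ and $\alpha$ be given by \eqref{scale}, and let $t,s>0$. Then, $\P$-almost surely,
\[
\CC_n(t,s)\sim
\begin{cases}
\dfrac{\pi^2}{6}\,\dfrac{\sqrt{2\log n}}{\beta\,n^{3/2}}\,\log\Bigl(1+\dfrac ts\Bigr)&\text{if }\beta=\beta_c(\varepsilon),\\[3mm]
\Gamma(\alpha-1)\,\KK_n\,\bigl(s^{1-\alpha}-(t+s)^{1-\alpha}\bigr)&\text{if }\beta<\beta_c(\varepsilon).
\end{cases}
\]
\end{theorem}

Both \eqref{asl} and Theorem \ref{T1} are special cases of the next result, which also describes the whole transition between them. Define $g_n\sim\sqrt{2\log n}$ by $n(1-\Phi(g_n))=1$, and set
\[
z_n=\frac{\log c_n}{b}-b+g_n,\qquad
\mathfrak m(a)=\int_0^1\Bigl(\frac{-\log(1-u)}{u}\Bigr)^a du .
\]

\begin{theorem}\label{T2}
Let $\beta>0$, and let $c_n$ be any sequence such that $\log c_n/(\beta^2n)\to\alpha$ with $0<\alpha\beta<\sqrt{2\log 2}$. For all $t,s>0$ the following holds $\P$-almost surely.
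\begin{itemize}
\item[(a)] If $\alpha<1$, then \eqref{asl} holds.
\item[(b)] If $\alpha=1$ and $\max(z_n,0)/g_n\to a\in[0,\infty)$, then
\[
\CC_n(t,s)\sim\mathfrak m(a)\,\frac{\varphi(z_n)}{b\,\Phi(z_n)}\,\log\Bigl(1+\frac ts\Bigr).
\]
\item[(c)] If $z_n/g_n\to+\infty$, in particular if $\alpha>1$, then
\[
\CC_n(t,s)\sim\Gamma(\alpha)\,\KK_n\int_s^{t+s}u^{-\alpha}\,du .
\]
\end{itemize}
\end{theorem}

Up to passing to a subsequence, the three cases are exhaustive.

\begin{remark}
For bounded $z_n$, case (b) has the same form as the critical result of \cite{GH}. But the window is centered at $\log c_n=\beta^2n-bg_n$ instead of $\beta^2n$, because the process escapes from a trap as soon as it reaches the percolation threshold of the landscape. The critical scales \eqref{scale} thus lie outside the window. This is why the order $n^{-1/2}$ becomes $n^{-3/2}\sqrt{\log n}$. The factor $\mathfrak m(1)=\pi^2/6$ comes from the fluctuations of the escape level. In case (c) the dominant traps are instead those whose neighbors are all unusually high, so that the first jump out is final.
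\end{remark}

Our last result concerns the times at which activated motion begins. Let $L_n=b/g_n\sim\beta\sqrt{n/(2\log n)}$. For $0<\rho\le1$ and $v>0$, let $\lambda_\rho(v)$ be the positive root of $\lambda=v(1-(1-\rho)e^{-\lambda})$, and put
\[
A_\rho(\lambda)=\exp\int_0^\lambda\frac{e^u-1}{u(e^u-1+\rho)}\,du,\qquad a_\rho=\lim_{\lambda\to\infty}\frac{A_\rho(\lambda)}{\lambda}\in(0,\infty).
\]
For $0\le\kappa\le\kappa'<\infty$, with $\rho=e^{-\kappa}$ and $\rho'=e^{-\kappa'}$, define
\begin{equation}\label{Psi}
\Psi(\kappa,\kappa')=a_\rho\,\rho'\int_0^\infty
\frac{A_\rho\bigl(\lambda_\rho(v)-\lambda_{\rho'}(v)\bigr)}{A_\rho(\lambda_\rho(v))}\,
\frac{dv}{e^{\lambda_{\rho'}(v)}-(\rho'/\rho-\rho')v}.
\end{equation}

\begin{theorem}\label{T3}
Let $t_n\le t_n'$ satisfy $t_n/n\to\infty$, $\log t_n/L_n\to\kappa$ and $\log t'_n/L_n\to\kappa'$. Then, $\P$-almost surely,
\[
\lim_{n\to\infty}P_\mu\bigl(X(t_n)=X(t'_n)\bigr)=\Psi(\kappa,\kappa').
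\]
For each $\kappa$ there are constants $1<C_1\le C_2<\infty$ such that $C_1\le e^{y}\Psi(\kappa,\kappa+y)\le C_2$ for all $y\ge\log4$. For each $y>0$, $\Psi(\kappa,\kappa+y)\to e^{-y}$ as $\kappa\to\infty$.
\end{theorem}

\begin{remark}
An arcsine law with $n$-dependent index, evaluated at the ratio $e^{-yL_n}$, can only converge to a function $e^{-ay}$ with $0\le a\le\infty$. So no arcsine law holds on these time-scales. The extremal aging law, anticipated in \cite{G19}, appears in the further limit $\kappa\to\infty$. We do not treat the scales $L_n\ll\log t_n\ll n$, nor the endpoint $\varepsilon=1$.
\end{remark}

\subsection{Outline of the proofs}
As in \cite{CW} and \cite{G19}, we write $X$ as a time change of a rapidly mixing exploration process. We also use their observation that such a process does not feel the depth of an isolated trap. Our exploration process is a different one. It is obtained by filling each valley up to the level at which it joins a large cluster, and it determines escape times up to a polynomial factor. The bound on its spectral gap adapts the sprinkling arguments of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and of Erde, Kang and Krivelevich \cite{EKK}.

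Weak convergence of a clock process cannot give the size of a vanishing probability, so we estimate the resolvent of $X$ instead. Laplace transforms were used for the simpler dynamics in \cite{BD} and \cite{BBG}. The proof of Theorem \ref{T3} builds on the picture of low temperature dynamics as an invasion of ponds through their outlets, due to Newman and Stein \cite{NS}.

Section \ref{S2} deals with the landscape and Section \ref{S3} with the exploration process. Section \ref{S4} reduces $\CC_n$ to an average over traps. This average is evaluated in Section \ref{S5}, which completes the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section \ref{S6}. Throughout, $n$ is large, and $C,\eta$ are positive constants that may change from line to line. For standard facts on reversible chains and networks see \cite{AF}.

\section{Level sets of the landscape: ranks and escape levels}\label{S2}

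Write $\tau(x)=e^{bg(x)}$, and call $U(x)=n(1-\Phi(g(x)))$ the \emph{rank} of $x$. The ranks are independent and uniform on $(0,n)$, so $\{U\le v\}$ is a site percolation of density $v/n$. Define the decreasing function $r$ by $\tau(x)=r(U(x))$.

The function $\psi=\varphi/(1-\Phi)$ is increasing, with $\psi(g)\ge g$ and $\psi(g)\sim g$ at infinity. At the point $g$ of rank $v$ we have $d\log r/d\log v=-b/\psi(g)$. Therefore
\begin{equation}\label{rank}
\frac{r(v')}{r(v)}\le\Bigl(\frac v{v'}\Bigr)^{L_n/2}\quad(1\le v\le v'<n),\qquad
\log\frac{r(v)}{r(v')}=(1+o(1))L_n\log\frac{v'}v ,
\end{equation}
the second estimate being uniform on compact subsets of $(0,\infty)$.

Call a cluster \emph{large} if it has at least $M=n^{42}$ vertices. The \emph{escape level} $V(x)\ge U(x)$ is the least $v$ such that $x$ lies in a large cluster of $\{U\le v\}$. We set
\[
w(x)=r(V(x))\le\tau(x),\qquad U^\circ(x)=\min_{y\sim x}U(y),\qquad \delta_n=n^{-1/2}\log n .
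\]

\begin{lemma}\label{L:large}
Let $n/4\le d\le n$ and $\delta_n/2\le\delta\le1$. Consider site percolation of density $p\ge(1+\delta)/d$ on the $d$-dimensional cube. Given that $x$ is open, its cluster is large with probability at least $\delta/8$.
\end{lemma}

\begin{proof}
We use the classical second moment method for oriented paths. We may take $p=(1+\delta)/d$. Let $k=\lceil\sqrt{n\log n}\rceil$, let $Z_y$ be the number of open geodesics of length $k$ from $x$ to $y$, and let $Z=\sum_yZ_y$.

Let $I\subseteq\{1,\dots,k\}$ be the set of times at which two independent uniform geodesics from $x$ coincide. Then $\E Z^2/(\E Z)^2$ is the mean of $p^{-|I|}$, and $\E\sum_yZ_y^2/(\E Z)^2$ is the mean of $p^{-|I|}\1_{k\in I}$. Two geodesics that coincide at some time coincide $j$ steps later with probability at most $\binom{d-k}j^{-1}$. With $q=1+\delta/4$,
\[
\sum_{j=1}^kp^{-1}\binom{d-k}{j}^{-1}q^j\le\frac{1+\delta/4}{1+\delta}+O(k/n)\le1-\delta/4 .
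\]
Summing over the increments of $I$ gives
\[
\E Z^2\le4\delta^{-1}(\E Z)^2,\qquad \E\sum_yZ_y^2\le4\delta^{-1}q^{-k}(\E Z)^2 .
\]
If the cluster is not large, then $Z\le(M\sum_yZ_y^2)^{1/2}$. Since $q^k$ exceeds every power of $n$, this event carries a fraction $o(1)$ of $\E Z$. Apply the Cauchy--Schwarz inequality on its complement.
\end{proof}

Let $\P^x$ be the law of the environment in which $U(x)$ is set to $0$. For $y\sim x$, let $D_y(v)$ be the number of neighbors $y'\ne x$ of $y$ with $V(y')\le v$. Put $\eta_0=1/200$.

\begin{lemma}\label{L:V}
Under $\P^x$ the following holds.
\begin{itemize}
\item[(i)] $V(x)$ converges in law to $-u^{-1}\log(1-u)$, with $u$ uniform on $(0,1)$.
\item[(ii)] Fix $J$. Let $y_1,\dots,y_J$ be distinct neighbors of $x$, and let $6\le v\le n$. Given the ranks of the neighbors of $x$, the probability that $D_{y_i}(v)\le\eta_0v$ for all $i$ is at most $e^{-\eta_0Jv}$.
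\item[(iii)] For $6\le v\le0.9n$,
\[
\P^x\bigl(U^\circ(x)\le v<V(x)\bigr)\le Ce^{-\eta_0v/2}(1-v/n)^n .
\]
Consequently $\P^x(V(x)>v)\le C(1-v/n)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\vartheta(v)$ be the survival probability of a Poisson$(v)$ branching process. Since $1-\vartheta=e^{-v\vartheta}$, we must show that $\P^x(V(x)\le v)\to\vartheta(v)$. For fixed $k$, the first $k$ generations of the cluster of $x$ converge in law to those of the branching process. This gives the upper bound.

For the lower bound let $v>1$. Freeze the coordinates in which some vertex of these generations differs from $x$; their number is tight. The resulting subcubes through the vertices of generation $k$ are disjoint, and are unexplored except for their base points. By Lemma \ref{L:large}, each base point has a large cluster in its subcube with probability bounded below, independently of the others. On survival, the size of generation $k$ tends to infinity with $k$. The lower bound follows.

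(ii) Split the coordinates not used by $y_1,\dots,y_J$ into two sets $I_1,I_2$ of size at least $n/3$. For each $i$ and each $j\in I_1$, flip coordinate $j$ of $y_i$ and take the subcube through that point with free coordinates $I_2$. These subcubes are disjoint and at distance at least $2$ from $x$. By Lemma \ref{L:large} with $\delta=1$, the $D_{y_i}(v)$ dominate independent binomial variables of mean at least $v/24$. Chernoff's bound concludes.

(iii) If $V(x)>v$, then $D_y(v)=0$ for every neighbor $y$ of rank at most $v$. The probability of having fewer than $J$ such neighbors is at most $(10v)^J(1-v/n)^n$. So by (ii) the probability to be estimated is at most
\[
(10v)^Je^{-\eta_0v}(1-v/n)^n+e^{-\eta_0Jv}.
\]
Take $J=4/\eta_0$ and use $(1-v/n)^n\ge e^{-3v}$.
\end{proof}

Let $r_\pm=r(1\mp\delta_n)$. By \eqref{rank}, $r_+\le nr_-$, and $\log r_+=O(\sqrt{n\log n})$. Let $\mathcal F_0$ be the $\sigma$-field generated by the truncated weights $\tau(x)\wedge r_+$.

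\begin{proposition}\label{P:gap}
There are events $\Omega_n\in\mathcal F_0$ with $\sum_n\P(\Omega_n^c)<\infty$ on which the following holds. The function $w$ is determined by $\tau\wedge r_+$, it satisfies
\begin{equation}\label{wbounds}
\tau\wedge e^{-2b}\le w<r_+,\qquad \min w\ge2^{-n^2}r_-,\qquad W:=\sum_xw(x)\ge n^{-7}2^nr_+,
\end{equation}
and for every function $f$,
\begin{equation}\label{poinc}
\min_{a}\sum_xw(x)(f(x)-a)^2\le n^C\sum_{x\sim y}\bigl(\tau(x)\wedge\tau(y)\wedge r_+\bigr)(f(x)-f(y))^2 .
\end{equation}
\end{proposition}

\begin{proof}
We repeatedly discard events of summable probability.

\emph{Step 1: bounds on $w$.} A given vertex lies in a large cluster of $\{U\le1-\delta_n\}$ with probability at most
\[
\P\bigl(\mathrm{Bin}(nM,(1-\delta_n)/n)\ge M-1\bigr)\le e^{-\eta\delta_n^2M}.
\]
So we may assume that $w<r_+$ everywhere. This event belongs to $\mathcal F_0$, and on it $w$ is a function of $\tau\wedge r_+$. Lemma \ref{L:V}(iii) and a union bound give $V\le U\vee0.9n$ everywhere, hence $w\ge\tau\wedge e^{-2b}$. The bound on $\min w$ follows from a Gaussian tail estimate for $\min\tau$.

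For $0\le j\le n^2$ put $s_j=2^{-j}r_-$ and $F_j=\{w\ge s_j\}$. Thus $F_j$ is the union of the large clusters of $\{\tau\ge s_j\}$. Given $x$, reserve $\lfloor\sqrt n\rfloor$ coordinates and flip six of them in all possible ways. This produces at least $\eta n^3$ points, lying in disjoint subcubes spanned by the other coordinates. By Lemma \ref{L:large}, each of them lies in a large cluster of $\{\tau\ge s_0\}$ inside its subcube with probability at least $\delta_n/(16n)$. They all fail with probability at most $e^{-\eta n^{3/2}}$.

We may therefore assume that every vertex is within distance $6$ of $F_0$, hence of each $F_j$. In particular $|F_0|\ge n^{-6}2^n$, which gives the bound on $W$.

\emph{Step 2: sprinkling.} Fix $j$ and condition on the set $\{\tau\ge s_j\}$, assuming that every vertex is within distance $6$ of $F_j$. Partition $F_j$ into connected \emph{pieces} of size between $M$ and $2nM$. To do so, repeatedly cut a minimal subtree with at least $M$ vertices off a rooted spanning tree of each cluster, and attach the remainder to an adjacent piece. Assign every vertex of the cube to a piece within distance $6$, vertices of $F_j$ being assigned to their own piece.

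Let $\mathcal A$ be a family of $k$ pieces, containing at most half of all pieces. By the edge isoperimetric inequality of the cube, at least $kM$ edges leave the set of vertices assigned to $\mathcal A$. We can select $kMn^{-15}$ of them whose inner endpoints are at mutual distance at least $15$. They extend to vertex-disjoint paths of length at most $13$, each joining a piece in $\mathcal A$ to a piece not in $\mathcal A$.

Since $\varphi/\Phi$ is decreasing and $\varphi(g_n)\ge1/n$, we have $\P(\tau\ge s_j/2\mid\tau<s_j)\ge n^{-2}$. So these paths lie in $\{\tau\ge s_j/2\}$ independently, each with probability at least $n^{-24}$. The expected number that do is at least $kn^3$, and fewer than $k$ do with probability at most $e^{-kn^3/8}$. There are at most $2^{nk}$ families of size $k$. We may thus assume that for every $j$ and every $\mathcal A$ at least $k$ of the paths lie in $\{\tau\ge s_j/2\}$.

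\emph{Step 3: the Poincar\'e inequality.} Declare two pieces adjacent if a path of length at most $13$ in $\{\tau\ge s_j/2\}$ joins them. This graph has degrees at most $n^C$. Its edge expansion is at least $1/(2nM)$ by Step 2, because a piece meets at most $2nM$ disjoint paths. By Cheeger's inequality its spectral gap is at least $n^{-C}$.

Choose a representative in each piece. Join it to the other vertices of its piece, and to the representatives of the adjacent pieces, by paths running through the pieces concerned and the short path between them. These paths lie in $\{\tau\ge s_j/2\}$, they have length at most $n^C$, and each edge is used by at most $n^C$ of them. Let $\mathcal D(f)$ be the sum on the right of \eqref{poinc}. The Cauchy--Schwarz inequality along the paths gives numbers $a_j$ with
\[
s_j\sum_{x\in F_j}(f(x)-a_j)^2\le n^C\mathcal D(f).
\]
As $F_0\subseteq F_j$ and $s_j\le s_0$, this implies $s_j|F_0|(a_j-a_0)^2\le n^C\mathcal D(f)$. Since $|F_j|\le n^6|F_0|$, we may replace $a_j$ by $a_0$ in the last display. Finally sum over $j$, using $w\le n\sum_js_j\1_{F_j}$.
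\end{proof}

\section{Properties of the exploration process}\label{S3}

In Sections \ref{S3}--\ref{S5} we work on $\Omega_n$. For $x\sim y$ define the conductance $\omega(x,y)=(\tau(x)\wedge\tau(y))/n$. The process $X$ has jump rates $\omega(x,y)/\tau(x)$. The \emph{exploration process} $Y$ has rates $\omega(x,y)/w(x)$ and reversible law $\pi=w/W\le n^72^{-n}$. We couple the two by
\[
X(S(u))=Y(u),\qquad S(u)=\int_0^u\frac{\tau}{w}(Y(v))\,dv .
\]
By \eqref{wbounds}, $\tau/w\le1\vee e^{2b}\tau$. By \eqref{poinc} the spectral gap of $Y$ is at least $n^{-C}$, and $\min\pi\ge2^{-2n^2}$. Hence there is a deterministic $\theta=n^C$ such that
\begin{equation}\label{mix}
|P_x(Y(u)=y)-\pi(y)|\le2^{-n}\pi(y)\qquad\text{for all $x,y$ and all }u\ge\theta .
\end{equation}

The \emph{pond} $\Lambda(x)$ is the cluster of $x$ in $\{U<V(x)\}$ if $U(x)<V(x)$, and is $\{x\}$ otherwise. The ponds partition the cube. Each has fewer than $M$ vertices, and $w$ is constant on each. An edge leaving $\Lambda(x)$ has conductance at most $w(x)/n$, so $Y$ changes pond at rate at most one. Consequently $Y$ visits on average at most $M(1+u)$ vertices by time $u$, from any starting point. Also, by stationarity,
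\begin{equation}\label{visit}
P_\pi(Y\text{ visits $x$ by time }u)\le\pi(\Lambda(x))(1+u)\le n^{49}2^{-n}(1+u).
\end{equation}

Let $\ell^x(u)$ be the time $Y$ spends at $x$ before time $u$, and let $\mathbf e$ be an independent exponential time of mean $2^{n/2}$. The \emph{escape resistance} of $x$ is
\[
R(x)=E_x\ell^x(\mathbf e)/w(x).
\]
It is the effective resistance from $x$ to a sink joined to each vertex $y$ by the conductance $2^{-n/2}w(y)$.

\begin{lemma}\label{L:R}
For all $x$, $(2M)^{-1}\le w(x)R(x)\le2\theta$. Under $P_x$, the law of $\ell^x(\theta)/w(x)$ is within total variation distance $2^{-n/3}$ of the exponential law of mean $R(x)$.
\end{lemma}

\begin{proof}
By \eqref{mix}, $E_x\ell^x(\mathbf e)\le\theta+2\pi(x)2^{n/2}\le2\theta$. By reversibility and the Cauchy--Schwarz inequality,
\[
P_x(Y(u)=x)\ge\sum_{y\in\Lambda(x)}P_x(Y(u/2)=y)^2\ge e^{-u}/M,
\]
which gives the lower bound. The variable $\ell^x(\mathbf e)$ is exactly exponential under $P_x$. It differs from $\ell^x(\theta)$ only if $\mathbf e<\theta$ or if $Y$ visits $x$ during $[\theta,\mathbf e]$. By \eqref{mix} and \eqref{visit}, this has probability at most $2^{-n/3}$.
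\end{proof}

Let $N(x,u)$ be the $P_x$-expected number of vertices $y\ne x$ with $\tau(y)>u$ that $Y$ visits by time $\theta$.

\begin{lemma}\label{L:N}
For $u>r_+$, on $\Omega_n$, $\ \E[N(x,u)\mid\mathcal F_0,\tau(x)]\le n^C\,\P(\tau>u)$.
\end{lemma}

\begin{proof}
Under the conditioning, $w$ is known and the remaining weights are independent. Each of them exceeds $u$ with probability at most $2n\P(\tau>u)$. Generate $Y$ by inspecting the weights of the neighbors of each vertex when that vertex is first visited. On average at most $nM(1+\theta)$ weights are inspected by time $\theta$. Each newly inspected weight still obeys the above bound given the past. Summing over the inspections proves the lemma.
\end{proof}

\section{Reduction to an average over traps}\label{S4}

\subsection{Preparations}
Let $c=c_n$ be as in Theorem \ref{T2}. From now on, estimates hold almost surely for large $n$. We write $A\preceq A'$ if $A\le e^{C\sqrt{n\log n}}A'$. The symbol $\es$ denotes any quantity bounded in absolute value by $e^{-\eta n}$, uniformly in the vertices involved. By Markov's inequality and the Borel--Cantelli lemma, a nonnegative variable is $\preceq$ its expectation on $\Omega_n$. We use this without further comment.

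Put
\[
p_n=\P(\tau>c),\qquad q_n=\P(\tau>\sqrt c),\qquad \Delta=e^{n^{2/3}},\qquad \sigma(x)=\frac{\tau(x)R(x)}c .
\]
By assumption, $q_n$ and $(2^np_n)^{-1}$ are exponentially small. Gaussian tail estimates give $\P(\tau>cu)=p_nu^{-\alpha+o(1)}$ uniformly for $\Delta^{-1}\le u\le\Delta$. By Lemma \ref{L:R}, $R(x)^{\pm1}\preceq1$ whenever $\tau(x)\ge1$.

Define the set of traps and its isolated part,
\[
T=\{x:c/\Delta<\tau(x)\le c\Delta\},\qquad T^\circ=\{x\in T:\tau(y)\le\sqrt c\ \text{ for all }y\sim x\}.
\]
Both have cardinality $2^n\P(x\in T)(1+\es)$. Let $N(x)=N(x,\sqrt c)$, and let $j(x)$ be the $P_\mu$-probability that $Y$ visits $x$ by time $\theta$. Call $x$ \emph{good} if
\[
x\in T^\circ,\qquad N(x)\le\sqrt{q_n},\qquad j(x)\le2^{-n}e^{n^{3/4}} .
\]
Lemma \ref{L:N} gives $\sum_{x\in T}N(x)\preceq2^np_n\Delta^Cq_n$ and $\sum_{x\in T}j(x)\preceq p_n\Delta^C$. Counting also the vertices with $\tau>c\Delta$, we obtain
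\begin{equation}\label{bad}
\#\{x:\tau(x)>c/\Delta,\ x\text{ not good}\}\preceq2^np_n\Delta^{-\alpha/2}.
\end{equation}
For fixed $u>0$, the event $S(\theta)>cu$ requires a visit to a vertex of weight above $ce^{-3b}$. So Lemma \ref{L:N} also gives
\begin{equation}\label{early}
P_\mu(S(\theta)>cu)\preceq p_n .
\end{equation}

Let $\la\cdot\ra$ denote the average over $x\in T^\circ$, and set
\[
\zeta(x)=b^{-1}\log(c/R(x))-b .
\]
Then $\zeta/b\to\alpha-1$ uniformly on $T^\circ$. The aim of this section is the following result.

\begin{proposition}\label{P:red}
If $\alpha<1$, then \eqref{asl} holds almost surely. If $\alpha\ge1$, then almost surely
\[
\CC_n(t,s)\sim\Gamma(\alpha)\,\frac{\la\varphi(\zeta)\ra}{b\,\la\Phi(\zeta)\ra}\int_s^{t+s}u^{-\alpha}\,du .
\]
\end{proposition}

Sums over traps will be normalized by
\begin{equation}\label{Bn}
B_n=2^n\Bigl\la\frac{\varphi(\zeta+b)}{bR}\Bigr\ra=\frac{2^ne^{b^2/2}}{bc}\la\varphi(\zeta)\ra,
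\qquad 2^np_n\preceq B_n\preceq2^np_n .
\end{equation}
In expressions of the form $\la\E[\,\cdot\,]\ra$, the expectation acts only on an independent weight $\tau$.

\begin{lemma}\label{L:lln}
For every bounded measurable $F\ge0$, almost surely,
\[
\sum_{x\text{ good}}\frac{F(\sigma(x))}{R(x)}
=2^n\Bigl\la\E\Bigl[\frac{F(\tau R/c)}{R};\ c/\Delta<\tau\le c\Delta\Bigr]\Bigr\ra+o(B_n).
\]
Suppose in addition that $F(y)=O(y^{\alpha'})$ at $0$ for some $\alpha'>\alpha$. Then the first term on the right, with or without the restriction on $\tau$, equals $B_n\bigl(\int_0^\infty F(y)y^{-1-\alpha}dy+o(1)\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{bad} we may sum over $T^\circ$. Condition on $T^\circ$ and on the weights outside it. This determines $\Omega_n$, $w$ and all conductances, hence $R$. The weights in $T^\circ$ remain independent, with the law of $\tau$ given $c/\Delta<\tau\le c\Delta$. The conditional variance of the sum is $\preceq|T^\circ|$, so Chebyshev's inequality gives the first claim.

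For fixed $R$, the variable $\tau R/c$ has density
\[
b^{-1}\varphi(\zeta+b)\,y^{-1-(\zeta+b)/b}\,e^{-(\log y)^2/(2b^2)} .
\]
The second claim follows by dominated convergence.
\end{proof}

\subsection{The resolvent}
Let $h_u(x,y)=P_x(X(u)=y)$, and let $H_x$ be the hitting time of $x$ by $X$. Fix a rational $\lambda>0$ and define the symmetric kernel
\[
G(x,y)=\frac1{\tau(y)}\int_0^\infty e^{-\lambda u/c}h_u(x,y)\,du
=\frac1{w(y)}E_x\int_0^\infty e^{-\lambda S(u)/c}\1_{Y(u)=y}\,du .
\]
A measure in place of an argument of $G$ means that this argument is integrated. Set $\gamma_\lambda=G(\pi,\pi)$ and $e(x)=E_xe^{-\lambda S(\theta)/c}$.

Outside an event of $P_x$-probability at most $N(x)$, the process $X$ spends time at most $\theta e^{2b}\sqrt c=c\,\es$ away from $x$ before $S(\theta)$. So by Lemma \ref{L:R}, for all $x$,
\begin{equation}\label{ex}
e(x)=\frac1{1+\lambda\sigma(x)}+O(N(x))+\es .
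\end{equation}
In particular $1-e(x)\le\1_{\tau(x)>\sqrt c}+O(N(x))+\es$. By Lemma \ref{L:N}, both $\pi(1-e)$ and $\mu(1-e)$ are exponentially small.

\begin{lemma}\label{L:G}
We have $2^{-n}=\gamma_\lambda\es$. If $\nu\le2\pi$ is a measure of total mass $1+\es$, then
\[
G(\nu,x)=\gamma_\lambda\,(e(x)+\es)\qquad\text{for all }x .
\]
Moreover $\max_xE_\pi e^{-\lambda H_x/c}\preceq\gamma_\lambda$.
\end{lemma}

\begin{proof}
We have $W\gamma_\lambda=\int_0^\infty E_\pi e^{-\lambda S(u)/c}du$. By stationarity, $1-E_\pi e^{-\lambda S(k\theta)/c}\le k\pi(1-e)$ for integers $k$. Thus $W\gamma_\lambda$ is exponentially large. As $W\preceq2^n$, the first claim follows.

Let $f=G(\nu,\cdot)$. By symmetry $f(x)=E_x\int_0^\infty e^{-\lambda S(u)/c}(\nu/w)(Y(u))\,du$, and $\nu/w\le2/W$. The Markov property at time $\theta$ and \eqref{mix} give
\begin{equation}\label{sup}
\max f\le2\theta/W+2\pi(f)\le5\gamma_\lambda .
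\end{equation}
The Markov property at time $2\theta$ gives
\[
f(x)=E_x\bigl[e^{-\lambda S(2\theta)/c}f(Y(2\theta))\bigr]+\gamma_\lambda\es .
\]
Replacing $S(2\theta)$ by $S(\theta)$ here costs at most $2\pi(1-e)\max f$. Then \eqref{mix} yields $f(x)=e(x)\pi(f)+\gamma_\lambda\es$. For $\nu=\pi$ this is the second claim. For general $\nu$, that case shows that $\pi(f)=G(\pi,\nu)=\gamma_\lambda(1+\es)$, and the claim follows again.

Finally, to hit $x$ the process must start in $\Lambda(x)$ or enter it. Counting discounted entrances,
\[
E_\pi e^{-\lambda H_x/c}\le\pi(\Lambda(x))+\sum_{y\notin\Lambda(x),\,y'\in\Lambda(x)}G(\pi,y)\,\omega(y,y')\le n^{49}2^{-n}+5\gamma_\lambda Mr_+ .\qedhere
\]
\end{proof}

Conservation of mass now identifies $\gamma_\lambda$.

\begin{lemma}\label{L:gamma}
Almost surely,
\[
\gamma_\lambda B_n\sim\frac{\sin\pi\alpha}{\pi}\,\lambda^{-\alpha}\quad\text{if }\alpha<1,\qquad
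\gamma_\lambda B_n\sim\frac{\la\varphi(\zeta)\ra}{b\la\Phi(\zeta)\ra}\,\lambda^{-1}\quad\text{if }\alpha\ge1 .
\]
In both cases $\gamma_\lambda$ is exponentially small.
\end{lemma}

\begin{proof}
Put
\[
I=2^n\Bigl\la\E\,\frac{\lambda\tau/c}{1+\lambda\tau R/c}\Bigr\ra,\qquad Z=2^n\,\E\min(\tau/c,1),
\]
so that $2^np_n\le Z\preceq I$. Restricting to $1\le\tau R/c\le2$ in Lemma \ref{L:lln} also shows that $B_n=O(I)$. We prove that $\gamma_\lambda I\to1$, starting from the identity
\[
1=\sum_x\frac{\lambda\tau(x)}{c}\,G(\pi,x).
\]

Each term is at most $E_\pi e^{-\lambda H_x/c}\preceq\gamma_\lambda$, so the vertices counted in \eqref{bad} contribute $o(\gamma_\lambda I)$. Likewise, the event $\tau>c\Delta$ contributes $o(I)$ to $I$. In the other terms replace $G(\pi,x)$ by $\gamma_\lambda/(1+\lambda\sigma(x))$. By Lemma \ref{L:G}, \eqref{ex} and Lemma \ref{L:N}, the total error is $\gamma_\lambda\Delta Z\es=o(\gamma_\lambda I)$.

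The good vertices are now handled by Lemma \ref{L:lln} with $F(y)=\lambda y/(1+\lambda y)$. For $\tau\le c/\Delta$ the denominators are $1+o(1)$, both in the sum and in $I$. The sum $\sum_xc^{-1}\tau(x)\1_{\tau(x)\le c/\Delta}$ has variance at most $Z$, so it equals its mean up to $n\sqrt Z=o(I)$. Hence $\gamma_\lambda I\to1$, and in particular $\gamma_\lambda\preceq(2^np_n)^{-1}$.

If $\alpha<1$, Lemma \ref{L:lln} gives $I\sim B_n\lambda^\alpha\pi/\sin\pi\alpha$. If $\alpha\ge1$, let $\mathcal L$ be a random variable with tail $1/(1+e^u)$. Shifting the Gaussian variable by $b$ gives, for fixed $R$,
\[
\E\,\frac{\tau}{1+\lambda\tau R/c}=e^{b^2/2}\,\E\,\Phi\Bigl(\zeta+\frac{\mathcal L-\log\lambda}{b}\Bigr).
\]
Here $\zeta\ge-o(b)$, so the concave function $\log\Phi$ has slope $o(b)$ on $[\zeta-1,\infty)$. By dominated convergence the last expectation is $(1+o(1))\Phi(\zeta)$, uniformly on $T^\circ$. Now use \eqref{Bn}.
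\end{proof}

\subsection{Hitting a trap and staying in it}
By reversibility, $u\mapsto h_u(x,x)$ is nonincreasing.

\begin{lemma}\label{L:hit}
Fix $s>0$. Uniformly over good $x$,
\[
h_{cs}(x,x)=e^{-s/\sigma(x)}+\es,\qquad E_\mu e^{-\lambda H_x/c}=(1+o(1))\frac{\gamma_\lambda}{R(x)} .
\]
Uniformly over $x$ with $\tau(x)\le c/\Delta$,
\begin{equation}\label{shallow}
h_{cs}(x,x)\preceq\Delta^{-1}P_x(S(\theta)>cs/2)+\gamma_1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mix} and \eqref{sup}, returns after time $S(\theta)$ satisfy
\begin{equation}\label{late}
\int_0^\infty e^{-\lambda u}P_x\bigl(X(cu)=x,\ cu\ge S(\theta)\bigr)\,du\le10\,\gamma_\lambda\,\tau(x)/c .
\end{equation}
Before time $S(\theta)$, the process $X$ spends at most $\theta\tau(x)/w(x)$ at $x$. Bounding $h_{cs}(x,x)$ by its average over the time interval $[cs/2,cs]$ gives \eqref{shallow}.

Now let $x$ be good, so that $\Delta^{-2}\le\sigma(x)\le\Delta^2$ and the bound \eqref{late} is exponentially small. Let $c\xi$ be the time $X$ spends at $x$ before $S(\theta)$. Outside an event of probability $\es$, the set $\{u:X(cu)=x,\ cu<S(\theta)\}$ differs from $[0,\xi]$ by a set of measure $\es$. By Lemma \ref{L:R}, uniformly over functions $0\le f(u)\le Ce^{-\lambda u}$,
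\[
\int_0^\infty f(u)\,h_{cu}(x,x)\,du=\int_0^\infty f(u)\,e^{-u/\sigma(x)}\,du+\es .
\]
Take for $f$ the indicators of $[s-\epsilon,s]$ and $[s,s+\epsilon]$, where $\epsilon$ is the square root of the bound on the error. Monotonicity then gives the first claim. Taking $f(u)=e^{-\lambda u}$ gives
\[
G(x,x)=(1+\es)\frac{R(x)}{1+\lambda\sigma(x)} .
\]

The measure $\nu(y)=E_\mu[e^{-\lambda S(\theta)/c};Y(\theta)=y]$ satisfies the hypotheses of Lemma \ref{L:G}. By the Markov property, $0\le G(\mu,x)-G(\nu,x)\le j(x)G(x,x)$, and $j(x)=\gamma_\lambda\es$. Since $E_\mu e^{-\lambda H_x/c}=G(\mu,x)/G(x,x)$, the second claim follows from Lemma \ref{L:G} and \eqref{ex}.
\end{proof}

\subsection{Proof of Proposition \ref{P:red}}
We start from
\[
\CC_n(t,s)=\sum_xP_\mu(X(ct)=x)\,h_{cs}(x,x)
\]
and first show that the vertices that are not good contribute $o(\gamma_1B_n)$.

By \eqref{early} and Lemma \ref{L:G}, the event $S(\theta)>ct$ has probability $\gamma_1B_n\es$. On its complement we have, for every $x$,
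\[
P_\mu\bigl(X(ct)=x,\ S(\theta)\le ct\bigr)\le2P_\pi(H_x\le ct)\preceq\gamma_1 .
\]
This disposes of the vertices counted in \eqref{bad}. For those with $\tau(x)\le c/\Delta$, use this bound against the first term of \eqref{shallow}, and the fact that the probabilities sum to at most one against the second. By \eqref{early} their contribution is $\preceq\gamma_1(2^np_n/\Delta+1)$, which is negligible too.

Next, let $\bar\alpha=\alpha\wedge1$ and fix $J>1$. Let $x=x_n$ be any sequence of good vertices with $1/J\le\sigma(x)\le J$. By Lemmas \ref{L:hit} and \ref{L:gamma}, the Laplace transforms of the measures $\gamma_1^{-1}R(x)P_\mu(H_x/c\in du)$ converge to $\lambda^{-\bar\alpha}$. This holds for rational $\lambda$, hence for all $\lambda>0$ by monotonicity. By the extended continuity theorem \cite[XIII.1]{F}, their distribution functions converge to that of $u^{\bar\alpha-1}du/\Gamma(\bar\alpha)$.

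Moreover $h_{cu}(x,x)-e^{-u/\sigma(x)}\to0$ uniformly on $[0,t+s]$, again by monotonicity. The strong Markov property at $H_x$ therefore gives, uniformly over such $x$,
\[
P_\mu(X(ct)=x)\,h_{cs}(x,x)\sim\frac{\gamma_1}{R(x)}F(\sigma(x)),\qquad
F(y)=\int_0^t\frac{u^{\bar\alpha-1}}{\Gamma(\bar\alpha)}\,e^{-(t+s-u)/y}\,du .
\]
For every other good $x$, the left-hand side is at most
\[
e^tE_\mu e^{-H_x/c}\,h_{cs}(x,x)\le2e^t\frac{\gamma_1}{R(x)}\bigl(e^{-s/\sigma(x)}+\es\bigr).
\]
Sum both estimates by Lemma \ref{L:lln} and let $J\to\infty$. Since $\int_0^\infty e^{-v/y}y^{-1-\alpha}dy=\Gamma(\alpha)v^{-\alpha}$, we obtain
\[
\CC_n(t,s)\sim\gamma_1B_n\,\frac{\Gamma(\alpha)}{\Gamma(\bar\alpha)}\int_0^tu^{\bar\alpha-1}(t+s-u)^{-\alpha}\,du .
\]
Lemma \ref{L:gamma} completes the proof.\qed

\section{Proof of Theorem \ref{T2} and Theorem \ref{T1}}\label{S5}

Case (a) of Theorem \ref{T2} is contained in Proposition \ref{P:red}. For the other cases we must evaluate $\la\varphi(\zeta)\ra/\la\Phi(\zeta)\ra$.

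\begin{lemma}\label{L:local}
Let $f(x)\in[0,1]$ be a function of the ranks other than $U(x)$, possibly depending on $n$. Suppose it is computed by a translation covariant procedure that inspects at most $n^C$ ranks, one at a time. Then $\la f\ra=\E f(x)+\es$ almost surely.
\end{lemma}

\begin{proof}
Let $F_x=\1_{x\in T}f(x)$, and let $\mathcal S_x$ be the set of vertices inspected to compute it. Condition on this computation, and resample the ranks in $\mathcal S_x$. This produces an independent environment, in which the computation at $y$ is unchanged unless it inspects $\mathcal S_x$. By translation invariance, the expected number of $y$ for which it does is at most $n^{C}$. Hence $\operatorname{Var}\sum_xF_x\le n^{C}2^n\P(x\in T)$. Apply Chebyshev's inequality, and recall that $|T\setminus T^\circ|=|T|\es$.
\end{proof}

The level $V(y)$ can be computed in this way. Start from $\{y\}$, add the boundary vertex of least rank until there are $M$ vertices, and take the largest rank used. Also, on $\Omega_n$, setting $U(x)=0$ at some $x\in T$ changes no value of $V$. So Lemma \ref{L:local} applies to all the functions used below, with expectations taken under $\P^x$.

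Put $d(v)=b^{-1}\log r(v)-g_n$. On $T^\circ$ we have $1-\delta_n<V\le0.9n$ by Step 1 of the proof of Proposition \ref{P:gap}. By Lemma \ref{L:R},
\begin{equation}\label{zeta}
\zeta=z_n+d(V)+O(b^{-1}\log n),\qquad -g_n-2\le d(V)\le o(1).
\end{equation}

\subsection{Case (b)}
By Lemmas \ref{L:local} and \ref{L:V}(iii), $\la\1_{V>\log n}\ra\to0$. Hence $\zeta-z_n\to0$ in probability under $\la\cdot\ra$.

By \eqref{rank}, $g_nd(v)\to-\log v$ locally uniformly. Furthermore $g_n|d(v)|\le C\log v$ for $1\le v\le0.9n$. For $v\le n/2$ this follows from
\[
\log v=\int_{g_n+d(v)}^{g_n}\psi(g)\,dg\ge\tfrac12g_n|d(v)|,
\]
and for larger $v$ from $g_n^2=O(\log n)$. Lemma \ref{L:V}(i) now gives convergence in law, and Lemma \ref{L:V}(iii) gives uniform integrability. With Lemma \ref{L:local}, and $z_n^+=\max(z_n,0)$, we get almost surely
\begin{equation}\label{moment}
\bigl\la\exp\bigl(-z_n^+d(V)-d(V)^2/2\bigr)\bigr\ra\to\mathfrak m(a).
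\end{equation}

Fix an environment in which these limits hold. It suffices to treat subsequences along which $z_n$ converges in $[-\infty,\infty]$.
\begin{itemize}
\item If $z_n\to+\infty$, then $\la\Phi(\zeta)\ra\to1$, and \eqref{zeta} and \eqref{moment} give $\la\varphi(\zeta)\ra\sim\mathfrak m(a)\varphi(z_n)$.
\item If the limit is finite, then $a=0$ and bounded convergence applies to both averages.
\item If $z_n\to-\infty$, then again $a=0$. The vertices with $|\zeta-z_n|>1$ satisfy $\zeta<z_n-1$, so they are negligible in both averages. On the others, $\varphi(\zeta)/\Phi(\zeta)\sim|z_n|\sim\varphi(z_n)/\Phi(z_n)$.
\end{itemize}
In each case $\la\varphi(\zeta)\ra/\la\Phi(\zeta)\ra\sim\mathfrak m(a)\varphi(z_n)/\Phi(z_n)$, and Proposition \ref{P:red} gives (b).

\subsection{Case (c)}
Put $k=z_n/g_n$, so that $k\to\infty$ and $k=O(L_n)$. By \eqref{zeta}, $\zeta\sim z_n$ uniformly, so $\la\Phi(\zeta)\ra\to1$. Let $\zeta^\circ=b^{-1}\log(c\bar\tau)-b$. We must show that
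\begin{equation}\label{goal}
\la\varphi(\zeta)\ra\sim\E\varphi(\zeta^\circ)=b\KK_n .
\end{equation}
Let $v_0=e^{-6}k$, and let $\mathcal N$ be the set of neighbors of $x$ of rank at most $2U^\circ(x)$. Call $x$ \emph{regular} if
\[
v_0<U^\circ\le n/4\qquad\text{and}\qquad D_y(U^\circ/2)>\eta_0U^\circ/2\quad\text{for all }y\in\mathcal N .
\]

\emph{Regular traps.} We claim that $R\bar\tau\to1$ uniformly over regular $x\in T^\circ$. The lower bound holds because $1/R\le\bar\tau+2^{-n/2}w(x)$ and $w(x)\le n\bar\tau$. For the upper bound we build a unit flow from $x$ to the sink in three stages.

First send the flow from $x$ to the vertices $y\in\mathcal N$, in proportion to $\tau(y)$. By \eqref{rank} this has energy $(1+o(1))/\bar\tau$. Next split the flow at $y$ evenly among the vertices $y'$ counted by $D_y(U^\circ/2)$. Their number diverges and $\omega(y,y')=\omega(x,y)$, so this stage has energy $o(1/\bar\tau)$. Finally continue from each $y'$ along the unit current flow. By Lemma \ref{L:R} and \eqref{rank}, that flow has energy
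\[
R(y')\le2\theta/r(U^\circ/2)=o(1/\bar\tau).
\]
The square root of the energy is a norm, so Thomson's principle proves the claim. As $\zeta=O(b)$, it follows that $\varphi(\zeta)\sim\varphi(\zeta^\circ)$ uniformly over regular traps.

\emph{Irregular traps.} Let $\chi(v)=\varphi(z_n+d(v))$. For $1\le v\le0.9n$ we have $d\log\chi/d\log v\ge k/2$, and $\chi(0.9n)\preceq\chi(1)$. Note that $z_nb^{-1}\log n=o(k)$, that $r(U^\circ)/n\le\bar\tau\le r(U^\circ)$, and that $U^\circ\le V$. Hence
\begin{equation}\label{dom}
\varphi(\zeta)\le e^{o(k)}\chi(V\vee1)\ \text{ on }T^\circ,\qquad
\varphi(\zeta^\circ)\le e^{o(k)}\chi(V\vee1)\ \text{ if }V\le0.9n .
\end{equation}
Restricting the expectation to $v+1<U^\circ\le v+2$ gives
\begin{equation}\label{lowK}
\chi(v+1)(1-v/n)^n\le Cb\KK_n\qquad(1\le v\le n/4).
\end{equation}
We now show that
\begin{equation}\label{irr}
\E^x\bigl[\chi(V\vee1);\ V\le0.9n,\ x\text{ not regular}\bigr]\le e^{-\eta k}\,b\KK_n .
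\end{equation}

The event $V\le v_0$ contributes at most $\chi(v_0)\le e^{-3k}\chi(k)\le Ce^{-k}b\KK_n$, by \eqref{lowK}.

Suppose next that $x$ is not regular and $v<V\le v+1$, where $v_0\le v\le n/4-1$. Then either $U^\circ\le v$, or $v<U^\circ\le v+1$ and some $y\in\mathcal N$ violates the condition on $D_y$. In the second case the conditional mean of $|\mathcal N|$ is $O(v)$. By Lemma \ref{L:V}(ii) and (iii), the total probability is at most $Cve^{-\eta_0v/2}(1-v/n)^n$. By \eqref{lowK}, the contributions of $v=v_0,v_0+1,\dots$ add up to at most $e^{-\eta k}b\KK_n$.

The remaining event $V>n/4-1$ has exponentially small probability, while $\chi(0.9n)\preceq b\KK_n$. This proves \eqref{irr}.

\emph{Conclusion.} We have $\P^x(V>0.9n)\le C10^{-n}$. On the other hand $b\KK_n\ge2^{-n}$, by \eqref{lowK} and $(\alpha-1)\beta<\sqrt{2\log2}$. So \eqref{dom} and \eqref{irr} give $b\KK_n\sim\E^x[\varphi(\zeta^\circ);x\text{ regular}]$.

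Apply Lemma \ref{L:local} to $\varphi(\zeta^\circ)\1_{\text{regular}}$ and to the integrand of \eqref{irr}, after dividing them by their suprema, which are $\preceq b\KK_n$. The regular traps contribute $(1+o(1))b\KK_n$ to $\la\varphi(\zeta)\ra$, and by \eqref{dom} the others contribute $o(b\KK_n)$. This is \eqref{goal}, and Theorem \ref{T2} is proved.\qed

\begin{proof}[Proof of Theorem \ref{T1}]
If $\beta<\beta_c(\varepsilon)$, then $\alpha>1$ and case (c) applies. If $\beta=\beta_c(\varepsilon)$, then $z_n=g_n+O(n^{-1/2}\log n)$, so case (b) applies with $a=1$. Here $\Phi(z_n)\to1$, $\varphi(z_n)\sim\varphi(g_n)\sim\sqrt{2\log n}/n$, and $\mathfrak m(1)=\sum_{j\ge1}j^{-2}=\pi^2/6$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

We first reduce to the annealed law, in which the environment is averaged out. The total jump rate of $X$ is at most one. So generating $X$ up to time $t_n'$ requires inspecting on average at most $(n+1)(1+t_n')=e^{o(n)}$ ranks. By symmetry, a given rank is inspected with probability at most $e^{o(n)}2^{-n}$.

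Two copies of $X$ in the same environment can be coupled with two copies in independent environments, so that they agree unless the latter inspect a common vertex. Hence $P_\mu(X(t_n)=X(t_n'))$ has variance at most $e^{o(n)}2^{-n}$. By the Borel--Cantelli lemma it is enough to find the limit of its mean.

\subsection{The initial descent}
Fix $K\ge2$. Let $\mathcal T_K$ be a Poisson$(K)$ Galton--Watson tree with root $o$, whose vertices carry independent ranks uniform on $(0,K)$.

\begin{lemma}\label{L:desc}
Let $H$ be the hitting time of $\{U\le K\}$. There is an event, determined by the path up to $H$ and the ranks along it, of annealed probability at least $1-Ce^{-K/2}-o(1)$, conditionally on which the following holds. The variables $H/n$ are tight. The ranked cluster of $X(H)$ in $\{U\le K\}$, restricted to any fixed depth, converges in total variation to $\mathcal T_K$ restricted to that depth.
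\end{lemma}

\begin{proof}
Let $y_0,y_1,\dots$ be the successive positions of $X$. Condition on the path up to the $k$th jump, including the jump times, and on the ranks along it. As a function of the unvisited ranks, the density of this path is a product of one-variable factors. The factor of $y$ is $\exp(-\int\text{rate of jumping to }y)$, which is nondecreasing in $U(y)$. So the unvisited ranks are conditionally independent, and each is at most $v$ with probability at most $v/n$. Those not adjacent to $y_0,\dots,y_{k-1}$ are exactly uniform.

Put $\delta=n^{-1/4}$. Call a step \emph{proper} if it flips a coordinate not flipped before and divides the rank by at least $1+\delta$. Suppose that the first $k\le\log^2n$ steps are proper and that $v=U(y_k)>K$. The neighbors of $y_k$ in the $n-k$ new directions then have uniform ranks.

Let $N$ of them have rank below $(1+\delta)v$, and let $N'$ of these have rank above $v/(1+\delta)$. Let $N''$ be the number of other neighbors of rank below $(1+\delta)v$; these are necessarily unvisited. Given $N$, the mean of $N'$ is at most $2\delta N$, and the mean of $N''$ is at most $2kv/n$. Also $\E[1/N;N\ge1]\le4/v$. Proper steps have the maximal rate $1/n$. So by \eqref{rank} the next step is improper with probability at most
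\[
\P(N=0)+\E\Bigl[\frac{N'+N''}{N};N\ge1\Bigr]+n(1+\delta)^{-L_n/2}\le e^{-v/2}+3\delta .
\]
On the event that the step is proper, the expected holding time is $O(n/v)$, and the new rank is uniform on $(0,v/(1+\delta))$.

Thus, while all steps are proper, the expected number of positions with rank in $(2^jK,2^{j+1}K]$ is at most $2$. Sum over $j$. With probability at least $1-Ce^{-K/2}-o(1)$, the set $\{U\le K\}$ is reached by at most $\log^2n$ proper steps. On this event $H$ has mean $O(n)$, and the law of $U(X(H))$ is within $\delta$ of the uniform law on $(0,K)$.

Consider the subcube through $X(H)$ in which the flipped coordinates are frozen. Its other vertices have independent uniform ranks. Each of its vertices has a neighbor of rank at most $K$ outside it with probability at most $Kn^{-1}\log^2n$. The local convergence follows.
\end{proof}

\subsection{Motion on the tree}
In $\mathcal T_K$, let $C_v(x)$ be the cluster of $x$ in $\{U\le v\}$. Call $x$ \emph{$\rho$-stable} if $U(x)<\rho K$, the cluster $\Lambda_0=C_{U(x)/\rho}(x)$ is finite, and $x$ has the least rank in it. A $\rho'$-stable vertex is $\rho$-stable.

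For $\rho$-stable $x$ we define $f(y,x)$ by induction on the distance from $x$. Put $f(y,x)=1$ for $y\in\Lambda_0$. For other $y$, let $z$ be the vertex of largest rank $v$ on the path from $x$ to $y$, and let $z^-$ be its neighbor towards $x$. The other neighbors of $z$ of rank below $v$ lie in distinct clusters of $\{U<v\}$. Call such a cluster \emph{shallow} if it is finite and all its ranks exceed $\rho v$, and \emph{deep} otherwise. Let $N_z$ be the number of deep ones, and let the \emph{lake} $\Lambda_z$ consist of $z$ and the shallow ones. Set
\[
f(y,x)=\1_{y\in\Lambda_z}\,\frac{f(z^-,x)}{1+N_z}.
\]

\begin{lemma}\label{L:lake}
For almost every realization of $\mathcal T_K$ and every $\rho$-stable $x$, the following holds. Suppose that a cluster of $\{U\le K\}$ in the cube agrees with this realization up to a sufficiently large fixed depth. Then, uniformly in the rest of the environment,
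\[
\inf_{u\le t_n}h_u(x,x)\to1,\qquad \liminf_{n\to\infty}\ \inf_{t_n/2\le u\le t_n}h_u(o,x)\ge f(o,x).
\]
\end{lemma}

\begin{proof}
Almost surely, all inequalities between ranks used below are strict. Reversibility gives $h_u(x,y)\le\tau(y)/\tau(x)$. Bounding also the expected number of jumps out of $\Lambda_0$, we get
\[
1-h_u(x,x)\le\sum_{y\in\Lambda_0\setminus\{x\}}\frac{\tau(y)}{\tau(x)}+u\sum_{y\in\Lambda_0,\,y'\notin\Lambda_0}\frac{\omega(y,y')}{\tau(x)} .
\]
The ranks on the outer boundary of $\Lambda_0$ exceed $U(x)/\rho$ by a fixed amount. So \eqref{rank} gives the first claim.

Now start $X$ in a lake $\Lambda_z$ with $U(z)=v$. The Green function killed on leaving $\Lambda_z$, normalized by $\tau$, is bounded by the resistance of a path to $z^-$, hence by $n|\Lambda_z|/r(v)$. So the mean exit time is at most
\[
n|\Lambda_z|^2\,r\bigl(\min\nolimits_{\Lambda_z}U\bigr)/r(v)=o(t_n).
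\]
Here we used \eqref{rank} if $\kappa>0$, and $\Lambda_z=\{z\}$ and $n\ll t_n$ if $\kappa=0$.

The probability of leaving through a given edge is its conductance times the Green function at its inner endpoint. The $1+N_z$ edges from $z$ to $z^-$ and to the deep clusters all have conductance $r(v)/n$, so they are equally likely. Every other boundary edge ends at a rank exceeding $v$ by a fixed amount, so together these have probability $o(1)$. Thus $X$ exits to $z^-$ with probability $1/(1+N_z)+o(1)$.

The same bounds, applied to $\Lambda_0\setminus\{x\}$, show that from $\Lambda_0$ the process hits $x$ in time $o(t_n)$ with probability $1-o(1)$. Following the finitely many lakes from $o$ to $x$ and using the first claim proves the second.
\end{proof}

Define
\[
\Psi_K(\rho,\rho')=\E\sum_{x\ \rho'\text{-stable}}f(o,x),
\]
where $f$ is built with the parameter $\rho$. Let $\mathcal I(v)$ denote the integrand in \eqref{Psi}.

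\begin{lemma}\label{L:tree}
We have
\[
\Psi_K(\rho,\rho')=\frac{A_\rho(\lambda_\rho(K))}{K}\,\rho'\int_0^K\mathcal I(v)\,dv,\qquad
\Psi_K(\rho,\rho)=\frac{\lambda_\rho(K)}K .
\]
\end{lemma}

\begin{proof}
The tree $\mathcal T_K$ is unimodular \cite{AL}: the expected mass sent by the root under an isomorphism invariant rule equals the expected mass it receives. So
\[
\Psi_K(\rho,\rho')=\E[\Sigma\,;\,o\text{ is $\rho'$-stable}],\qquad \Sigma=\sum_yf(y,o).
\]

We use the following consequence of Poisson thinning. Suppose each vertex has Poisson$(m_1)$ marked and Poisson$(m_2)$ unmarked children, with $m_1>0$. The number of children whose subtree contains a mark is then Poisson$(\lambda)$, where
\begin{equation}\label{thin}
\lambda=m_1+m_2(1-e^{-\lambda}).
\end{equation}
Independently, the root and the other subtrees form a Galton--Watson tree of mean $m_2e^{-\lambda}<1$.

Condition on $U(o)=u=\rho'v'$ with $v'<K$, and put $\lambda'=\lambda_{\rho'}(v')$. By thinning, $o$ is $\rho'$-stable with probability $e^{-\lambda'}$. Given this, the ranks of the children of each vertex of $C_{v'}(o)$ form a Poisson process, of intensity $e^{-\lambda'}$ on $(u,v')$ and $1$ on $(v',K)$. The subtrees of the children of rank above $v'$ are unconditioned. In particular $\Lambda_0$ has mean size $(1-e^{-\lambda'}(u/\rho-u))^{-1}$.

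Each $y\notin\Lambda_0$ with $f(y,o)>0$ is reached through a unique chain $\Lambda_0,\Lambda_{z_1},\dots,\Lambda_{z_k}$. Here $z_i$ is a child of a vertex of the previous set, and $u/\rho<U(z_1)<\dots<U(z_k)$. Given a lake $\Lambda_z$ and $N_z$, the children of its vertices with rank above $U(z)$ are still unexplored. Summing over chains, the conditional mean of $\Sigma$ is therefore
\[
\E|\Lambda_0|\,\exp\int_{u/\rho}^Kq(v)\,\E\Bigl[\frac{|\Lambda_z|}{1+N_z}\Bigm|U(z)=v\Bigr]dv,
\]
where $q(v)=e^{-\lambda'}$ for $v<v'$ and $q(v)=1$ for $v>v'$.

Apply \eqref{thin} below $z$, marking the ranks under $\rho v$. Then $m_1=q(\rho v-u\1_{v<v'})$ and $m_2=q(1-\rho)v$, and
\[
\E\Bigl[\frac{|\Lambda_z|}{1+N_z}\Bigm|U(z)=v\Bigr]=\frac{1-e^{-\lambda}}{\lambda(1-m_2e^{-\lambda})}.
\]
Differentiating \eqref{thin} on either side of $v'$ gives
\begin{equation}\label{dl}
(1-m_2e^{-\lambda})\,d\lambda=q\,\bigl(1-(1-\rho)e^{-\lambda}\bigr)\,dv .
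\end{equation}
So the integrand above is $d\log A_\rho(\lambda)$. Substitution in \eqref{thin} shows that $\lambda$ runs from $0$ to $\lambda_\rho(v')-\lambda'$ on $(u/\rho,v')$, and from $\lambda_\rho(v')$ to $\lambda_\rho(K)$ on $(v',K)$. Integrating against $e^{-\lambda'}du/K$ gives the first formula.

If $\rho'=\rho$, use \eqref{dl} with $q=1$ and $\lambda=\lambda_\rho(v)$. It gives
\[
\rho\,\mathcal I(v)\,dv=\frac{\rho\,d\lambda}{A_\rho(\lambda)(e^\lambda-1+\rho)}=d\Bigl(\frac{\lambda}{A_\rho(\lambda)}\Bigr),
\]
which proves the second formula.
\end{proof}

\subsection{Conclusion of the proof}
Since $(1-\rho)ve^{-\lambda_\rho(v)}<1$, we have $v-1<\lambda_\rho(v)\le v$. Hence, as $K\to\infty$,
\[
\Psi_K(\rho,\rho')\to\Psi(\kappa,\kappa'),\qquad\Psi_K(\rho,\rho)\to1,\qquad\Psi_K(\rho',\rho')\to1 .
\]
Condition on the event of Lemma \ref{L:desc}, and couple the cluster with $\mathcal T_K$ up to a large depth. Apply the strong Markov property at $H=o(t_n)$, Lemma \ref{L:lake} for both $(\rho,t_n)$ and $(\rho',t_n')$, and Fatou's lemma. Up to errors that vanish as $n$ and then the depth tend to infinity, we get three lower bounds:
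\begin{itemize}
\item $X(t_n)$ is $\rho'$-stable and equal to $X(t'_n)$ with probability at least $\Psi_K(\rho,\rho')$;
\item $X(t_n)$ is $\rho$-stable but not $\rho'$-stable with probability at least $\Psi_K(\rho,\rho)-\Psi_K(\rho,\rho')$;
\item $X(t'_n)$ is $\rho'$-stable with probability at least $\Psi_K(\rho',\rho')$.
\end{itemize}
The last two events together force $X(t_n)\ne X(t_n')$. Letting $K\to\infty$ proves the convergence to $\Psi(\kappa,\kappa')$.

It remains to prove the properties of $\Psi$. Let $y=\kappa'-\kappa>0$.

\emph{Upper bound.} From $(1-\rho')v<e^{\lambda_{\rho'}(v)}$ we get
\begin{equation}\label{domI}
\mathcal I(v)\le(1-e^{-y})^{-1}\min(1,e^{1-v}),
\end{equation}
which gives the constant $C_2$.

\emph{The limit $\kappa\to\infty$.} As $\rho\to0$, $A_\rho(\rho u)\to1+u$ locally uniformly. Also $e^{-1/u}\le a_\rho\rho u/A_\rho(\rho u)\le1$ for all $u>0$, so $\rho a_\rho\to1$. For $v<1$ we have $\lambda_\rho(v)\sim\rho v/(1-v)$, whence $\mathcal I(v)\to1$. For $v>1$, both $\lambda_\rho(v)$ and $\lambda_{\rho'}(v)$ tend to the same positive limit, whence $\mathcal I(v)\to0$. By \eqref{domI} and dominated convergence, $\Psi(\kappa,\kappa+y)\to e^{-y}$.

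\emph{Lower bound.} Fix all ranks except that of the root. There is a threshold $v_\rho\le K$ such that, up to a null set, $o$ is $\rho$-stable exactly when $U(o)<\rho v_\rho$. Clearly $v_{\rho'}\ge v_\rho$. The sum $\Sigma$ does not depend on $U(o)<\rho v_\rho$, since lowering $U(o)$ only splits $\Lambda_0$ into lakes with $N_z=0$. Thus $\Psi_K(\rho,\rho')=\rho'K^{-1}\E[\Sigma v_{\rho'}]$, and
\[
e^y\Psi_K(\rho,\rho')-\Psi_K(\rho,\rho)=\rho K^{-1}\E[\Sigma\,(v_{\rho'}-v_\rho)] .
\]
Consider the event that $o$ has exactly one child of rank below $1$, that this rank lies in $(\rho/4,\rho/2)$, and that this child has no child of rank below $1$. It has probability $\rho e^{-2}/4$. On it $v_\rho\le1/2$, while $v_{\rho'}\ge1$ if $y\ge\log4$.

Count only the root and the lakes descending from its children of rank above $1$. This shows that the conditional mean of $\Sigma$ on this event is at least $A_\rho(\lambda_\rho(K))/A_\rho(\lambda_\rho(1))$. Letting $K\to\infty$, we obtain
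\[
e^y\Psi(\kappa,\kappa+y)\ge1+\frac{\rho^2e^{-2}a_\rho}{8A_\rho(\lambda_\rho(1))}\qquad(y\ge\log4).
\]
This completes the proof of Theorem \ref{T3}.\qed

\end{document}
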